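\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.15in]{geometry}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fin}{\mathrm{fin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Proof of the Duality Theorem for\\
Localized John--Nirenberg--Campanato Spaces
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 42B35; Secondary 42B30, 46B10.\endgraf
{\it Key words and phrases}. localized John--Nirenberg--Campanato space,
Hardy-kind space, duality, stopping time, Radon--Nikodym theorem.}}
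\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $\cX$ be $\rn$ or a cube, and suppose that $1<p<\infty$,
$1\le q<\infty$, $s\in\mathbb Z_+$ and $\alpha\ge0$. Sun, Xie and Yang
identified the localized John--Nirenberg--Campanato space
$jn_{(p,q,s)_\alpha}(\cX)$ with the dual of the localized Hardy-kind space
$hk_{(p',q',s)_\alpha}(\cX)$. This article gives a short self-contained
proof for the whole range of indices, with a smaller constant. The norm
estimate is reduced to the symmetry of a projection. At the endpoint $q=1$,
the original argument needs the John--Nirenberg inequality and a
decomposition into bounded atoms. Both are replaced here by one stopping
time, applied to a characteristic function. As an application, both spaces
are shown again to be independent of $q\in[1,p)$.}
\end{minipage}
\end{center}

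\section{Introduction}

The spaces $JN_p$ of John and Nirenberg \cite{JN} measure the oscillation
of a function on many disjoint cubes at once. Dafni et al.
\cite[Theorem 6.6]{DHKY} found a predual of $JN_p$ built from polymers, that
is, from $\ell^{p'}$-combinations of atoms on disjoint cubes. Tao et al.
\cite{TYY} extended this duality to the John--Nirenberg--Campanato spaces.

In the local theory of Goldberg \cite{G}, no cancellation is required on
large cubes. Sun, Xie and Yang \cite{SXY} combined the two ideas and proved
that
\begin{equation}\label{dual}
\bigl(hk_{(p',q',s)_\alpha}(\cX)\bigr)^*=jn_{(p,q,s)_\alpha}(\cX),
\qquad p\in(1,\infty),\quad q\in[1,\infty).
\end{equation}
For $q>1$ this is \cite[Theorem 4.11]{SXY}. The case $q=1$, which contains
the localized John--Nirenberg space itself, is obtained in
\cite[Remark 5.2]{SXY} and costs much more, because a functional on
$L^\infty$ need not be given by a function. It is reduced there to the case
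$q>1$ by showing that neither space depends on $q\in[1,p)$
\cite[Propositions 3.1 and 5.1]{SXY}. This reduction uses the
John--Nirenberg inequality of \cite{TYY}, a Calder\'on--Zygmund
decomposition of every atom at infinitely many heights, the dyadic maximal
theorem, and the rearrangement of a triple series in the weak-$*$ topology.

Related duality theorems either exclude this endpoint or also reach it
through a self-improvement theorem. Brudnyi and Brudnyi \cite{BB} obtained
isometric preduals for a large scale of such spaces on a cube, assuming
$q>1$. The abstract theorem of D'Onofrio et al. \cite{DGPSS} assumes an
embedding into a reflexive space, which in their application comes from an
inequality of John--Nirenberg type. Very recently, Jia and Yan \cite{JY}
derived the endpoint duality for Bourgain--Brezis--Mironescu spaces from the
duality for $q>1$ and two self-improvement theorems.

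Here we prove \eqref{dual} directly, without comparing different values of
$q$. Only textbook measure theory and functional analysis are used.

In Section \ref{s2}, we attach to each family $\pi$ of disjoint cubes a
symmetric projection $T_\pi$, and we express the norm of
$jn_{(p,q,s)_\alpha}(\cX)$ through it. Operators of this kind appear in
\cite[Section 4]{DGPSS}.

Section \ref{s3} contains the proof of \eqref{dual}; see Theorem \ref{main}
below. For $q>1$, the ingredients are the H\"older inequality and the Riesz
representation theorem, as in \cite{DHKY,TYY,SXY}, and the gain is one of
economy. The representing function is read off tile by tile, with no
compatibility to check, and its norm is bounded in the single line
\eqref{line}. For $q=1$, the argument is different from that of \cite{SXY}.
One Calder\'on--Zygmund stopping time shows that the characteristic function
of a small set has small Hardy-kind norm. Hence every bounded functional is
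locally an absolutely continuous measure, and the Radon--Nikodym theorem
takes the place of the Riesz theorem. The closest argument known to us is
that of Mauceri and Meda \cite{MM}, who proved absolute continuity for
functionals on continuous $H^1$-atoms. In their setting the functional is a
measure from the start, whereas here countable additivity is what has to be
proved.

Section \ref{s4} is not needed for \eqref{dual}. There we recover the
independence of $q$, and for the Hardy-kind spaces it is now a consequence
of the duality; see Propositions \ref{jneq} and \ref{hkeq} below.

We close the introduction with some notation. The dimension $n$ is fixed,
$\mathbb Z_+:=\{0,1,\ldots\}$, and $r'$ is the exponent conjugate to $r$.
We write $\ell(Q)$ for the side length of a cube $Q$, put
$\ell(\rn):=\infty$, and let $\fint_Q:=|Q|^{-1}\int_Q$. Functions are
complex-valued and are extended by zero outside their domains, and null sets
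are ignored. The space $L^r_\loc(\cX)$ consists of the functions that are in
$L^r$ on every bounded subset of $\cX$, and $L^r_c(\cX)$ consists of the
$L^r$ functions with bounded support. Throughout,
$$v\in(1,\infty),\quad w\in(1,\infty],\quad p:=v',\quad q:=w',\quad
s\in\mathbb Z_+,\quad \alpha\in[0,\infty).$$

\section{Localized John--Nirenberg--Campanato spaces via projections}
\label{s2}

In this section, we recall the space $jn_{(p,q,s)_\alpha}(\cX)$ and rewrite
its norm.

Fix any $c_0\in(0,\ell(\cX))$. A cube $Q\subset\cX$ is \emph{small} if
$\ell(Q)<c_0$, and \emph{large} otherwise. Every bounded subset of $\cX$
lies in a large cube. A \emph{packing} is a finite or countable family $\pi$
of cubes in $\cX$ with pairwise disjoint interiors, and $U_\pi$ denotes its
union.

Let $f\in L^1(Q)$. If $Q$ is small, $P_Qf$ denotes the polynomial of degree
at most $s$ that has the same moments on $Q$ as $f$ up to order $s$. If $Q$
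is large, $P_Qf:=0$. For any $f,h\in L^1(Q)$,
\begin{equation}\label{proj}
\int_Q(P_Qf)\,h=\int_Qf\,P_Qh
\qquad\text{and}\qquad
\|P_Qf\|_{L^\infty(Q)}\le C_{(s)}\fint_Q|f|.
\end{equation}
Indeed, for a small cube,
$P_Qf(x)=\fint_Q\sum_i\varphi_i(x)\varphi_i(y)f(y)\,dy$, where
$\{\varphi_i\}_i$ is a real basis of the polynomials of degree at most $s$,
orthonormal with respect to $|Q|^{-1}dy$ on $Q$. This kernel is symmetric
and, by rescaling, has a bound on $Q\times Q$ that is independent of $Q$.
We take the least admissible constant $C_{(s)}\in[1,\infty)$ and put
$\kappa:=1+C_{(s)}$. Then
\begin{equation}\label{kappa}
\|h-P_Qh\|_{L^w(Q)}\le\kappa\|h\|_{L^w(Q)}.
\end{equation}

\begin{definition}[{\cite[Definition 2.3]{SXY}}]
The space $jn=jn_{(p,q,s)_\alpha}(\cX)$ consists of all
$f\in L^q_\loc(\cX)$ for which
$$\|f\|_{jn}:=\sup_{\text{packings }\pi}
\Biggl[\sum_{Q\in\pi}|Q|^{1-\alpha p}
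\left(\fint_Q|f-P_Qf|^q\right)^{\frac pq}\Biggr]^{\frac1p}<\infty.$$
\end{definition}

Let $\rho_Q:=|Q|^{\alpha+\frac1v-\frac1w}=|Q|^{\alpha+\frac1q-\frac1p}$.
For a packing $\pi$, define
$$T_\pi f:=\sum_{Q\in\pi}(f-P_Qf)\one_Q$$
and the two mixed norms
$$[h]_\pi:=\Biggl[\sum_{Q\in\pi}\rho_Q^v\|h\|_{L^w(Q)}^v\Biggr]^{\frac1v},
\qquad
[F]'_\pi:=\Biggl[\sum_{Q\in\pi}\rho_Q^{-p}\|F\|_{L^q(Q)}^p\Biggr]^{\frac1p}.$$
Then $\|f\|_{jn}=\sup_\pi[T_\pi f]'_\pi$, and finite packings suffice in this
supremum. The H\"older inequality is sharp on each cube and for finite sums.
Thus, if $\pi$ is finite and $F\in L^q(U_\pi)$, then $[F]'_\pi$ is the
supremum of $|\int_{U_\pi}Fh|$ over $[h]_\pi\le1$. Consequently, for every
$f\in L^q_\loc(\cX)$,
\begin{equation}\label{norm}
\|f\|_{jn}=\sup\left\{\left|\int_{U_\pi}(T_\pi f)\,h\right|:\
\pi\text{ is a finite packing},\ [h]_\pi\le1\right\},
\end{equation}
where the value $\infty$ is allowed.

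\section{Duality with localized Hardy-kind spaces}\label{s3}

In this section, we recall the Hardy-kind spaces and prove \eqref{dual}. A
function $g\in L^w_c(\cX)$ acts on $f\in jn$ by
$\langle g,f\rangle:=\int_\cX fg$, and we denote this functional by $g$ as
well. The correspondence is linear; we never need it to be one-to-one.

\begin{definition}[{\cite[Definitions 4.1, 4.2, 4.4 and 4.9]{SXY}}]
\label{defhk}
A \emph{local atom} on a cube $Q\subset\cX$ is a function $a$ supported in
$Q$, with $\|a\|_{L^w(Q)}\le\rho_Q^{-1}$, whose moments up to order $s$
vanish if $Q$ is small. The linear span of the local atoms is denoted by
$hk^\fin$.

A \emph{local polymer} is a functional $g\in(jn)^*$ that is a weak-$*$ sum
$g=\sum_{Q\in\pi}\lambda_Qa_Q$, where $\pi$ is a packing, $a_Q$ is a local
atom on $Q$, and $\{\lambda_Q\}_{Q\in\pi}\in\ell^v$. The infimum of
$\|\{\lambda_Q\}\|_{\ell^v}$ over these representations is denoted by
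$\|g\|_{\widetilde{hk}}$.

The space $hk=hk_{(v,w,s)_\alpha}(\cX)$ consists of all weak-$*$ sums
$g=\sum_{i=1}^\infty g_i$ of local polymers with
$\sum_i\|g_i\|_{\widetilde{hk}}<\infty$, and $\|g\|_{hk}$ is the infimum of
the latter sum.
\end{definition}

\begin{remark}\label{easy}
If $a$ is a local atom on $Q$ and $f\in jn$, then
$$|\langle a,f\rangle|=\left|\int_Qa\,(f-P_Qf)\right|
\le\rho_Q^{-1}\|f-P_Qf\|_{L^q(Q)}.$$
The H\"older inequality for sums therefore gives
$\sum_{Q\in\pi}|\lambda_Q\langle a_Q,f\rangle|
\le\|\{\lambda_Q\}\|_{\ell^v}\|f\|_{jn}$. Hence every series in Definition
\ref{defhk} converges absolutely when tested on $f$, and
\begin{equation}\label{holder}
|\langle g,f\rangle|\le\|g\|_{hk}\|f\|_{jn},\qquad g\in hk,\quad f\in jn.
\end{equation}
In particular, $hk$ is a normed space. The tails of both kinds of series
tend to zero in this norm, so $hk^\fin$ is dense in $hk$.
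\end{remark}

\begin{theorem}\label{main}
Let $v\in(1,\infty)$, $w\in(1,\infty]$, $s\in\mathbb Z_+$ and
$\alpha\in[0,\infty)$. Then $jn=jn_{(v',w',s)_\alpha}(\cX)$ is the dual of
$hk=hk_{(v,w,s)_\alpha}(\cX)$. More precisely:
\begin{itemize}
\item[\rm(i)] For each $f\in jn$, the map $g\mapsto\int_\cX fg$ on $hk^\fin$
has a unique bounded linear extension $\cL_f$ to $hk$, and
$\|\cL_f\|\le\|f\|_{jn}$.
\item[\rm(ii)] For each $\cL\in(hk)^*$, there is a unique $f\in jn$ such that
\begin{equation}\label{rep}
\cL(g)=\int_\cX fg,\qquad g\in hk^\fin.
\end{equation}
Moreover, $\cL=\cL_f$ and $\|f\|_{jn}\le[1+C_{(s)}]\,\|\cL\|$.
\end{itemize}
\end{theorem}

The proof uses the following two consequences of Definition \ref{defhk}.

\begin{lemma}\label{test}
\begin{itemize}
\item[\rm(i)] If $R$ is a large cube and $h\in L^w(R)$, then
$\|h\|_{hk}\le\rho_R\|h\|_{L^w(R)}$. Moreover, $hk^\fin=L^w_c(\cX)$.
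\item[\rm(ii)] If $\pi$ is a packing with bounded union and
$h\in L^w(U_\pi)$, then $T_\pi h\in hk^\fin$ and
$\|T_\pi h\|_{hk}\le\kappa[h]_\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
No moment condition is imposed on a large cube $R$, so $h\in L^w(R)$ is
$\rho_R\|h\|_{L^w(R)}$ times a local atom. This gives (i).

In (ii), it follows from \eqref{kappa} that $T_\pi h\in L^w_c(\cX)$ and that
$(h-P_Qh)\one_Q$ is $\kappa\rho_Q\|h\|_{L^w(Q)}$ times a local atom on $Q$.
These pieces sum to $T_\pi h$ in the weak-$*$ sense, because $f\,T_\pi h$ is
integrable for each $f\in jn$. Thus, when $[h]_\pi<\infty$, $T_\pi h$ is a
local polymer with $\|T_\pi h\|_{\widetilde{hk}}\le\kappa[h]_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $w<\infty$]
For (i), put $\cL_f(g):=\langle g,f\rangle$ and use Remark \ref{easy}.

For (ii), tile $\cX$ by large cubes: take $\cX$ itself if it is a cube, and
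a grid of side length $c_0$ if $\cX=\rn$. By Lemma \ref{test}(i), $\cL$ is
bounded on $L^w(R)$ for each tile $R$. The Riesz representation theorem
gives $f_R\in L^q(R)$ with
\begin{equation}\label{tile}
\cL(h)=\int_Rf_R\,h,\qquad h\in L^w(R).
\end{equation}
Let $f:=\sum_Rf_R\one_R$. A bounded set meets only finitely many tiles, so
$f\in L^q_\loc(\cX)$ and \eqref{rep} holds.

If $\pi$ is a finite packing and $[h]_\pi\le1$, then \eqref{proj},
\eqref{rep} and Lemma \ref{test}(ii) give
\begin{equation}\label{line}
\left|\int_{U_\pi}(T_\pi f)\,h\right|
=\left|\int_\cX f\,T_\pi h\right|=|\cL(T_\pi h)|\le\kappa\|\cL\|.
\end{equation}
By \eqref{norm}, $\|f\|_{jn}\le\kappa\|\cL\|$. Finally, $\cL=\cL_f$ by (i),
and \eqref{rep} determines $f$ because $hk^\fin=L^w_c(\cX)$.
\end{proof}

The assumption $w<\infty$ served only to obtain \eqref{tile}. To remove it,
we use the stopping time of Calder\'on and Zygmund \cite{CZ} at one height.

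\begin{lemma}\label{cz}
Let $R\subset\cX$ be any cube, $h\in L^1(R)$, and $t>0$ with
$t\ge\fint_R|h|$. Then there is a packing $\pi$ of subcubes of $R$, possibly
empty, such that
$$|U_\pi|\le\frac1t\int_R|h|
\qquad\text{and}\qquad
\|h-T_\pi h\|_{L^\infty(R)}\le2^nC_{(s)}t.$$
\end{lemma}

\begin{proof}
Let $\pi$ consist of the maximal dyadic subcubes $Q$ of $R$ with
$\fint_Q|h|>t$. Summing $|Q|\le t^{-1}\int_Q|h|$ gives the first bound. Each
$Q\in\pi$ differs from $R$, and the average of $|h|$ over its parent is at
most $t$, so $\fint_Q|h|\le2^nt$. On $Q$ we therefore have
$|h-T_\pi h|=|P_Qh|\le2^nC_{(s)}t$ by \eqref{proj}. On $R\setminus U_\pi$ we
have $|h-T_\pi h|=|h|\le t$ by the Lebesgue differentiation theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $w=\infty$]
It suffices to find, for each tile $R$, a function $f_R\in L^1(R)$
satisfying \eqref{tile}. Let $E\subset R$ be measurable with
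$|E|=\delta^2|R|$, where $\delta\in(0,1]$. Apply Lemma \ref{cz} with
$h=\one_E$ and $t=\delta$. Then $|U_\pi|\le\delta|R|$, whence
$$[\one_E]_\pi\le\Biggl(\sum_{Q\in\pi}|Q|^{1+\alpha v}\Biggr)^{\frac1v}
\le|R|^\alpha|U_\pi|^{\frac1v}\le\rho_R\,\delta^{\frac1v}.$$
The two parts of Lemma \ref{test} now yield
\begin{equation}\label{small}
\|\one_E\|_{hk}\le\|\one_E-T_\pi\one_E\|_{hk}+\|T_\pi\one_E\|_{hk}
\le\rho_R\left[2^nC_{(s)}\delta+\kappa\delta^{\frac1v}\right].
\end{equation}

Thus the finitely additive set function $\nu(E):=\cL(\one_E)$ vanishes on
null sets and tends to $0$ as $|E|\to0$. It is countably additive, because
the tails of a disjoint union in $R$ have measures tending to $0$. By the
Radon--Nikodym theorem, $d\nu=f_R\,dx$ for some $f_R\in L^1(R)$. This is
\eqref{tile} for simple functions. These are dense in $L^\infty(R)$, on which
$\cL$ is bounded by Lemma \ref{test}(i), and so \eqref{tile} holds.
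\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] The proof of \cite[Theorem 4.11]{SXY} gives the constant
$4[1+C_{(s)}]$ where Theorem \ref{main} has $1+C_{(s)}$. In both places
$C_{(s)}$ is the constant of \eqref{proj}, which in a fixed dimension depends
only on $s$. For $w=2$, orthogonality allows $\kappa=1$ in \eqref{kappa}, so
the duality is then isometric.
\item[(ii)] The packing in \eqref{small} may be infinite. This is to be
expected: already for $H^1(\rn)$, a functional that is uniformly bounded on
$L^\infty$-atoms need not have a bounded extension \cite{B,RV}.
\end{itemize}
\end{remark}

\section{Equivalent norms on $jn_{(p,q,s)_\alpha}(\cX)$ and
$hk_{(v,w,s)_\alpha}(\cX)$}\label{s4}

In this section, we recover \cite[Propositions 3.1 and 5.1]{SXY}. The first
follows by iterating Lemma \ref{cz}. The method is the sparse domination of
Lerner \cite{L}, which has been applied to spaces of John--Nirenberg type in
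\cite{DM,JY}.

\begin{proposition}\label{jneq}
Let $1\le q<p<\infty$, $s\in\mathbb Z_+$ and $\alpha\in[0,\infty)$. Then
$jn_{(p,q,s)_\alpha}(\cX)$ and $jn_{(p,1,s)_\alpha}(\cX)$ coincide, and
their norms are equivalent.
\end{proposition}

\begin{proof}
By the H\"older inequality, the first norm dominates the second. Conversely,
let $f\in jn_{(p,1,s)_\alpha}(\cX)$ have norm $M$, put
$m_Q:=\fint_Q|f-P_Qf|$, and fix a finite packing $\pi_0$. Given $\pi_k$,
apply Lemma \ref{cz} on each $Q\in\pi_k$ with $h=f-P_Qf$ and $t=2m_Q$,
selecting no cube if $m_Q=0$. Let $\pi_{k+1}$ consist of all the selected
cubes.

On any subcube $Q'$ of $Q$ we have $h-P_{Q'}h=f-P_{Q'}f$. Indeed, either $Q$
is large and $h=f$, or $Q'$ is small and $P_{Q'}$ reproduces the polynomial
$P_Qf$. Hence
$$|T_{\pi_k}f-T_{\pi_{k+1}}f|\le2^{n+1}C_{(s)}u_k,
\qquad\text{where}\quad u_k:=\sum_{Q\in\pi_k}m_Q\one_Q.$$
The sets $U_{\pi_k}$ decrease, and $|U_{\pi_k}\cap R|\le2^{-k}|R|$ for each
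$R\in\pi_0$. So, at almost every point, $T_{\pi_k}f$ vanishes for large $k$,
and telescoping gives $|T_{\pi_0}f|\le2^{n+1}C_{(s)}\sum_{k\ge0}u_k$.

Let $\varepsilon:=\frac1q-\frac1p>0$. By the H\"older inequality,
$\|u_k\|_{L^q(R)}\le(2^{-k}|R|)^\varepsilon\|u_k\|_{L^p(R)}$ for
$R\in\pi_0$. Since $\rho_R=|R|^{\alpha+\varepsilon}$, and
$|R|^{-\alpha}\le|Q|^{-\alpha}$ for $Q\subset R$, we obtain
$$[u_k]'_{\pi_0}\le2^{-k\varepsilon}
\Biggl(\sum_{Q\in\pi_k}|Q|^{1-\alpha p}m_Q^p\Biggr)^{\frac1p}
\le2^{-k\varepsilon}M.$$
The Minkowski inequality now gives
$[T_{\pi_0}f]'_{\pi_0}\le2^{n+1}C_{(s)}(1-2^{-\varepsilon})^{-1}M$. Taking
for $\pi_0$ a single large cube shows that $f\in L^q_\loc(\cX)$, and taking
the supremum over $\pi_0$ gives the required bound.
\end{proof}

For the Hardy-kind spaces, no decomposition of atoms is needed.

\begin{proposition}\label{hkeq}
Under the assumptions of Theorem \ref{main}, $hk$ is the norm closure of
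$L^\infty_c(\cX)$ in $(jn)^*$, and
\begin{equation}\label{equiv}
\|g\|_{(jn)^*}\le\|g\|_{hk}\le\kappa\|g\|_{(jn)^*},\qquad g\in hk.
\end{equation}
Consequently, for $w\in(v,\infty]$, the spaces $hk_{(v,w,s)_\alpha}(\cX)$ and
$hk_{(v,\infty,s)_\alpha}(\cX)$ coincide, and their norms are equivalent.
\end{proposition}

\begin{proof}
The first inequality in \eqref{equiv} is \eqref{holder}. For the second, the
Hahn--Banach theorem gives $\cL\in(hk)^*$ with $\|\cL\|\le1$ and
$\cL(g)=\|g\|_{hk}$. By Theorem \ref{main}, $\cL(g)=\langle g,f\rangle$ for
some $f$ with $\|f\|_{jn}\le\kappa$.

Next, $hk$ is complete. Indeed, let $\sum_{m\ge1}\|G_m\|_{hk}<\infty$, and
write each $G_m$ as a sum of local polymers $g_{m,i}$ with
$\sum_i\|g_{m,i}\|_{\widetilde{hk}}\le\|G_m\|_{hk}+2^{-m}$. By the absolute
convergence in Remark \ref{easy}, $G:=\sum_{m,i}g_{m,i}$ belongs to $hk$ and
$$\Biggl\|G-\sum_{m\le N}G_m\Biggr\|_{hk}
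\le\sum_{m>N}\bigl(\|G_m\|_{hk}+2^{-m}\bigr)\to0
\qquad\text{as }N\to\infty.$$
By \eqref{equiv}, $hk$ is therefore closed in $(jn)^*$. Remark \ref{easy},
Lemma \ref{test}(i) and truncation show that $L^\infty_c(\cX)$ is dense in
$hk$. This proves the first assertion.

If $w>v$, then $q<p$. By Proposition \ref{jneq}, the two Hardy-kind spaces
are then closures of the same set in the same dual space, and \eqref{equiv}
shows that their norms are equivalent.
\end{proof}

\end{document}
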